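# Borel regularity at a level-one singularity from a single bounded kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fantini and Fenyes proved that a level-one linear ODE with simple characteristic roots has distinguished solutions, each determined by its leading asymptotics and equal to the Borel sum of its asymptotic series. We give a short, self-contained proof. After the leading factor $e^{-\alpha z}z^{-\tau}$ is divided out, the Borel transform of the scalar equation is a Volterra equation whose kernel has no singularity at the origin. One exponential series then gives convergence, analytic continuation and exponential growth together. Uniqueness follows by counting dimensions. We also prove their companion theorem on thimble integrals.

## 1. The theorems

### Conventions

Write $\partial=d/dz$. For $\theta\in\mathbb R$ and $\Lambda>0$, put

$$H_\theta^\Lambda=\{z:\operatorname{Re}(e^{i\theta}z)>\Lambda\},\qquad \mathcal L^\theta u(z)=\int_0^{e^{i\theta}\infty}e^{-z\zeta}u(\zeta)\,d\zeta .$$

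Powers are defined by $\arg\zeta=\theta$ and $|\arg z+\theta|<\pi/2$. Our $\zeta$ is the translated coordinate $\zeta_\alpha$ of [FF]. We use three elementary rules for absolutely convergent Laplace integrals:

$$\mathcal L\zeta^{s-1}=\Gamma(s)z^{-s}\ \ (\operatorname{Re}s>0),\qquad \partial\mathcal Lu=\mathcal L(-\zeta u),\qquad \mathcal Lu\cdot\mathcal Lv=\mathcal L(u*v).\tag{1}$$

Here $(u*v)(\zeta)=\zeta\int_0^1u((1-t)\zeta)\,v(t\zeta)\,dt$.

Let $\operatorname{Re}\tau>0$. The *Borel transform* of a formal series $e^{-\alpha z}z^{-\tau}\sum_{n\ge0}c_nz^{-n}$ is $\zeta^{\tau-1}g(\zeta)$, where $g=\sum c_n\zeta^n/\Gamma(n+\tau)$. Suppose that $g$ converges near $0$, that it continues analytically along $e^{i\theta}[0,\infty)$, and that

$$e^{-\alpha z}\,\mathcal L^\theta(\zeta^{\tau-1}g)$$

converges absolutely on some $H_\theta^\Lambda$. This function is then the *Borel sum* of the series in direction $\theta$. A function is *Borel regular* in direction $\theta$ if it is the Borel sum of its own asymptotic expansion along the rays $|\arg z+\theta|<\pi/2$.

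### The main theorem

Let

$$\mathcal P=\sum_{j=0}^d a_j(z)\,\partial^j,\qquad d\ge1,\quad a_d=1,$$

where each $a_j$ is holomorphic at $\infty$. Define polynomials $P$ and $Q$ by

$$\sum_j a_j(z)x^j=P(x)+z^{-1}Q(x)+O(z^{-2}).$$

This class contains the operators $P(\partial)+z^{-1}Q(\partial)+z^{-2}R(z^{-1})$ of [FF]. As there, assume that the roots of $P$ are simple. Put

$$Z=\{\beta:P(-\beta)=0\},\qquad \tau_\beta=Q(-\beta)/P'(-\beta).$$

Fix $\alpha\in Z$ and write $\tau=\tau_\alpha$. Let $\Theta$ be a nonempty open interval of length at most $\pi$, and let $S=\{re^{i\theta}:r\ge0,\ \theta\in\overline\Theta\}$. Assume that $\alpha+S$ contains no point of $Z$ other than $\alpha$. Put

$$\widehat\Omega^\Lambda=\bigcup_{\theta\in\Theta}H_\theta^\Lambda,$$

and let $\Delta(z)$ be the distance from $z$ to the boundary of $\widehat\Omega^\Lambda$.

**Theorem A.** *For every sufficiently large $\Lambda$, the equation $\mathcal P\Psi=0$ has a holomorphic solution $\Psi_\alpha=e^{-\alpha z}z^{-\tau}W$ on $\widehat\Omega^\Lambda$ with the following properties.*

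**(a)** *There are numbers $c_0=1,c_1,c_2,\dots$ and $C,\varepsilon>0$ such that*
$$\Big|W(z)-\sum_{m<n}c_mz^{-m}\Big|\le C\,n!\,|\varepsilon z|^{-n}\qquad(n\ge1,\ z\in\widehat\Omega^\Lambda).$$

**(b)** *The series $\widetilde\Psi_\alpha=e^{-\alpha z}z^{-\tau}\sum c_mz^{-m}$ is a formal solution. Every formal solution in $e^{-\alpha z}z^{-\tau}\mathbb C[[z^{-1}]]$ is a constant multiple of it.*

**(c)** *If $\operatorname{Re}\tau>0$, then $\Psi_\alpha$ is the Borel sum of $\widetilde\Psi_\alpha$ in every direction $\theta\in\Theta$. In particular, it is Borel regular.*

**(d)** *$\Psi_\alpha$ is the only solution $\Psi$ on $\widehat\Omega^\Lambda$ such that $e^{\alpha z}z^\tau\Psi\to1$ along every ray from $0$ that meets $\widehat\Omega^\Lambda$.*

**(e)** *If $\tau>0$, then $\Psi_\alpha$ is the only solution $\Psi$ on $\widehat\Omega^\Lambda$ for which $\Delta^{\tau+1}\,|e^{\alpha z}\Psi-z^{-\tau}|$ is bounded.*

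Since $\Lambda$ may be arbitrarily large, (e) is exactly the existence and uniqueness statement [FF, Theorem 4.1]. Parts (b) and (c) give Theorem 4.2, Corollary 4.3 and Theorem 4.4 of [FF]. Those results assume that $\tau$ is real and positive. The last also assumes that the formal solution is Gevrey, which is not needed here.

### The companion theorem

Let $f$ be a holomorphic function and $\nu$ a holomorphic $1$-form on a Riemann surface. Let $a$ be a nondegenerate critical point of $f$, and put $\alpha=f(a)$. A *thimble* in direction $\theta$ is an oriented curve $\mathcal C$ through $a$ that contains no other critical point, and whose two halves are each mapped homeomorphically by $f$ onto $\alpha+e^{i\theta}[0,\infty)$.

**Theorem B** ([FF, Theorem 4.7]). *Suppose that $I(z)=\int_{\mathcal C}e^{-zf}\nu$ converges absolutely for some $z$. Then $I$ has an asymptotic expansion in $e^{-\alpha z}z^{-1/2}\mathbb C[[z^{-1}]]$ and is Borel regular in direction $\theta$.*

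The proof uses $f$ and $\nu$ only near $\mathcal C$. It therefore also covers maps to a translation surface, after composing with the translation coordinate continued along the ray.

## 2. Earlier proofs and what is new

The summability statement in Theorem A is classical. The method of Laplace integrals and Volterra equations goes back to Horn [H] and was extended by Trjitzinsky [Tr] and Turrittin [Tu]. Summability also follows from general multisummability theorems [B, BIS]. The closest direct proofs are the following.

* **Turrittin [Tu]** reduces to a canonical system. He then estimates the coefficients and the growth at infinity separately.
* **Loday-Richaud and Remy [LR, §2]** give two proofs of Écalle's theorem [E] for level-one systems. The short one is a sketch resting on Birkhoff's algebraization theorem and Ramis's index theorem. The full one prepares the system by gauge transformations, introduces a perturbation parameter, and solves an auxiliary majorant system.
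* **Costin [C1]** normalizes a rank-one system and treats its power-series solution by contraction. The series multiplying the first exponential satisfies a further convolution equation, singular at the origin, which needs its own analysis.
* **Fantini and Fenyes [FF]** work with the scalar equation and obtain a Volterra kernel that behaves like $\tau/\zeta$. Their companion paper [FF2] develops the theory of such singular equations.

The first three cover more than Theorem A. The comparison here concerns only Theorem A.

**What is new is a proof of Theorem A in which all the analysis reduces to one kernel bound, inequality (6).** We remove $z^{-\tau}$ before passing to the Borel plane, and we keep the equation scalar. The numerator of the kernel then vanishes at the origin and cancels the pole. This has the following effect.

| Task | In [FF, FF2] | Here |
|---|---|---|
| Solve the integral equation | Prototype solution, smoothing estimate, contraction in weighted spaces | One exponential series |
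| Show that the Borel series converges | A second pass on a covering surface, with a closed-subspace lemma | The same series, whose domain contains $0$ |
| Prove uniqueness | Estimates for the inverse Laplace transform | A dimension count |

The proof needs no matrix normal form, majorant system, index theorem or prior estimate of the formal solution. The only fact about differential equations that it uses is that a monic linear equation of order $d$ with holomorphic coefficients has a $d$-dimensional solution space on a half-plane.

The individual devices are standard. The normalization appears for systems in [LR, §2.1]. Iteration in the Borel plane is textbook material [C2]. Comparing exponentials is the usual way to characterize solutions on large sectors [BJL]. I have not found the argument below in the literature, although I know [H] and [Tr] only through later accounts.

For Theorem B, I claim no improvement on the simplest known proof. That proof is a change of variable, found in Berry–Howls [BH] and Serone–Spada–Villadoro [SSV, §2.3]; see also [P, LLT]. It is included so that all the main results of [FF] are proved here. It avoids the separate steepest-descent computation in [FF].

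## 3. A criterion for Borel regularity

The following is Watson's lemma in the form we need.

**Lemma.** *Let $\operatorname{Re}\tau>0$, and let $g$ be analytic along $e^{i\theta}[0,\infty)$, including at $0$. If $\mathcal L^\theta(\zeta^{\tau-1}g)$ converges absolutely for some $z$, then $e^{-\alpha z}\mathcal L^\theta(\zeta^{\tau-1}g)$ is Borel regular in direction $\theta$. Its expansion lies in $e^{-\alpha z}z^{-\tau}\mathbb C[[z^{-1}]]$.*

*Proof.* Let $\sum g_n\zeta^n$ be the Taylor series of $g$ at $0$. Put $r_N=g-\sum_{n<N}g_n\zeta^n$ and $x=\operatorname{Re}(e^{i\theta}z)$. Split $\mathcal L^\theta(\zeta^{\tau-1}r_N)$ at $|\zeta|=1$, and let $x\to+\infty$.

The inner part is $O(x^{-N-\operatorname{Re}\tau})$, because $r_N=O(|\zeta|^N)$ there. The outer part is $O(e^{-x})$, because the integral converges absolutely for some fixed $x$. On each ray with $|\arg z+\theta|<\pi/2$, the ratio $x/|z|$ is a positive constant. Hence, by (1),

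$$\mathcal L^\theta(\zeta^{\tau-1}g)\sim\sum_{n\ge0}g_n\,\Gamma(n+\tau)\,z^{-n-\tau}.$$

The Borel transform of this series is $\zeta^{\tau-1}g$. ∎

## 4. Proof of Theorem A

### Step 1. Remove the leading factor

The substitution $\Psi=e^{-\alpha z}z^{-\tau}W$ turns $\mathcal P\Psi=0$ into $\mathcal DW=0$, where

$$\mathcal D=\sum_{j=0}^d a_j(z)\,(\partial-\alpha-\tau/z)^j=\sum_{j=0}^d b_j(z)\,\partial^j .$$

The $b_j$ are holomorphic at $\infty$. When the powers are expanded, any term in which $\partial$ falls on $1/z$ is $O(z^{-2})$. Therefore

$$\sum_j b_j(z)x^j=P(x-\alpha)+\frac{Q(x-\alpha)-\tau P'(x-\alpha)}{z}+O(z^{-2}).$$

By the choice of $\alpha$ and $\tau$,

$$b_0=O(z^{-2}),\qquad b_1(\infty)=P'(-\alpha)\ne0.\tag{2}$$

Write $b_j=\sum_{m\ge0}b_{jm}z^{-m}$. Choose $A>0$ so that all the $a_j$ and $b_j$ are holomorphic for $|z|\ge A$. Then $b_{jm}=O(A^m)$. Define

$$k_j(\zeta)=\sum_{m\ge1}b_{jm}\frac{\zeta^{m-1}}{(m-1)!},\qquad p(\zeta)=\sum_j b_j(\infty)(-\zeta)^j=P(-\alpha-\zeta).$$

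The $k_j$ are entire. Since $b_{01}=0$, there is a constant $C_1$ with

$$|k_0(\zeta)|\le C_1|\zeta|\,e^{A|\zeta|},\qquad |k_j(\zeta)|\le C_1e^{A|\zeta|}\quad(1\le j\le d).\tag{3}$$

Termwise integration gives $b_j=b_j(\infty)+\mathcal L^\theta k_j$ on $H_\theta^A$.

We look for $W=1+\mathcal L^\theta w$, with $w$ exponentially bounded. By (1),

$$\mathcal D(1+\mathcal L^\theta w)=\mathcal L^\theta\Big[k_0+pw+\sum_{j=0}^d k_j*\big((-\zeta)^jw\big)\Big].$$

It therefore suffices to solve

$$w(\zeta)=K(\zeta,0)+\zeta\int_0^1K(\zeta,t)\,w(t\zeta)\,dt,\tag{4}$$

where

$$K(\zeta,t)=-\frac1{p(\zeta)}\sum_{j=0}^d(-t\zeta)^j\,k_j\big((1-t)\zeta\big).\tag{5}$$

### Step 2. Bound the kernel and iterate

The polynomial $p(\zeta)/\zeta$ has degree $d-1$ and no zero in $S$. Choose $\varepsilon\in(0,1]$ so that it has no zero in the closure of

$$U=\{\zeta:\operatorname{dist}(\zeta,S)<\varepsilon\}.$$

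The open set $U$ contains $0$ and is star-shaped about $0$. On $U$ we have $|p(\zeta)|\ge\delta\,|\zeta|(1+|\zeta|)^{d-1}$ for some $\delta>0$.

Every term of the sum in (5) is divisible by $\zeta$. This is clear for $j\ge1$, and it holds for $j=0$ because $k_0(0)=0$. Thus $K$ is continuous on $U\times[0,1]$ and holomorphic in $\zeta$, including at $\zeta=0$. By (3), the sum in (5) has modulus at most

$$(d+1)\,C_1\,|\zeta|(1+|\zeta|)^{d-1}e^{A(1-t)|\zeta|}.$$

With $M=(d+1)C_1/\delta$, we obtain

$$|K(\zeta,t)|\le M\,e^{A(1-t)|\zeta|}\qquad(\zeta\in U,\ 0\le t\le1).\tag{6}$$

Define holomorphic functions on $U$ by

$$w_0(\zeta)=K(\zeta,0),\qquad w_{n+1}(\zeta)=\zeta\int_0^1K(\zeta,t)\,w_n(t\zeta)\,dt .$$

Induction, using (6) and $\int_0^1t^n\,dt=1/(n+1)$, gives

$$|w_n(\zeta)|\le Me^{A|\zeta|}\,\frac{(M|\zeta|)^n}{n!}.$$

So $w=\sum_n w_n$ converges locally uniformly. It is holomorphic on $U$, solves (4), and satisfies

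$$|w(\zeta)|\le Me^{B|\zeta|},\qquad B=A+M.\tag{7}$$

Take any $\Lambda\ge B+1$. For $z\in\widehat\Omega^\Lambda$, the directions $\theta\in\Theta$ with $z\in H_\theta^\Lambda$ form an interval, because $\Theta$ has length at most $\pi$. All these directions give the same branch of $\arg z$. By (7) and Cauchy's theorem, they also give the same value of $\mathcal L^\theta w(z)$. Hence

$$W=1+\mathcal Lw,\qquad \Psi_\alpha=e^{-\alpha z}z^{-\tau}W$$

are well defined and holomorphic on $\widehat\Omega^\Lambda$, and $\mathcal P\Psi_\alpha=0$.

### Step 3. Read off (a), (b) and (c)

**(a)** Put $c_m=w^{(m-1)}(0)$ for $m\ge1$. Cauchy's inequality and (7) give

$$|w^{(n)}(\zeta)|\le Me^{B}\,n!\,\varepsilon^{-n}e^{B|\zeta|}\qquad(\zeta\in S).$$

Integrating by parts $n$ times, we get

$$W-\sum_{m<n}c_mz^{-m}=z^{-n}\big(c_n+\mathcal Lw^{(n)}\big).$$

Since $\Lambda\ge B+1$ and $\varepsilon\le1$, this proves (a) with $C=2Me^B$.

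**(b)** Let $\widetilde W=\sum c_mz^{-m}$. For $j\ge1$ we have $\partial^jW=\mathcal L((-\zeta)^jw)$. By the expansion in the proof of the Lemma, this function is asymptotic to $\partial^j\widetilde W$. So $\mathcal D\widetilde W$ is the asymptotic expansion of $\mathcal DW=0$, and it vanishes.

By (2),

$$\mathcal Dz^{-m}=-mP'(-\alpha)\,z^{-m-1}+O(z^{-m-2}).$$

Hence no nonzero power series annihilated by $\mathcal D$ can begin with a term $z^{-m}$, $m\ge1$. A formal solution is therefore determined by its constant term.

**(c)** If $\operatorname{Re}\tau>0$, then (1) gives $z^{-\tau}W=\mathcal L^\theta(\zeta^{\tau-1}g)$, where

$$g(\zeta)=\frac1{\Gamma(\tau)}\Big(1+\zeta\int_0^1(1-t)^{\tau-1}w(t\zeta)\,dt\Big).$$

This function is holomorphic on $U$ and is $O\big((1+|\zeta|)e^{B|\zeta|}\big)$. By the Lemma, $\Psi_\alpha$ is the Borel sum of its asymptotic expansion. By (a), that expansion is $\widetilde\Psi_\alpha$.

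### Step 4. Uniqueness

**(d)** Choose $\theta\in\Theta$ so that no difference of two distinct points of $Z$ lies on the line $e^{i\theta}\mathbb R$. A thin sector about this direction satisfies our hypothesis at every $\beta\in Z$. The proof of existence and of (a) placed no restriction on the exponent. We therefore have $d$ solutions

$$\Psi_\beta=e^{-\beta z}z^{-\tau_\beta}\big(1+O(1/z)\big),\qquad\beta\in Z,$$

on a common half-plane $H=H_\theta^{\Lambda'}$ with $\Lambda'\ge\Lambda$. For $\beta=\alpha$ we keep the solution already constructed.

*Claim.* Let $F=\sum_\beta\lambda_\beta\Psi_\beta$. If $e^{\alpha z}z^\tau F\to0$ along every ray $\arg z=\varphi$ with $|\varphi+\theta|<\pi/2$, then every $\lambda_\beta$ is zero.

Suppose that $\lambda_\gamma\ne0$ for some $\gamma\ne\alpha$. By the choice of $\theta$, the function $\operatorname{Re}((\gamma-\alpha)e^{i\varphi})$ takes nonzero values of opposite sign at the endpoints $\varphi=-\theta\pm\pi/2$. It is therefore negative on an open interval of allowed directions. Choose $\varphi$ in that interval so that the numbers $\operatorname{Re}(\beta e^{i\varphi})$, $\beta\in Z$, are distinct.

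Along this ray, the nonzero term of $F$ with the least $\operatorname{Re}(\beta e^{i\varphi})$ dominates the others exponentially. For that term,

$$\operatorname{Re}(\beta e^{i\varphi})\le\operatorname{Re}(\gamma e^{i\varphi})<\operatorname{Re}(\alpha e^{i\varphi}).$$

Hence $|e^{\alpha z}z^\tau F|\to\infty$, a contradiction. So $F=\lambda_\alpha\Psi_\alpha$, and the assumed limit gives $\lambda_\alpha=0$. This proves the claim.

Taking $F=0$ shows that the $d$ solutions $\Psi_\beta$ are linearly independent. They therefore span all solutions on $H$. If $\Psi$ is as in (d), the claim applies to $F=\Psi-\Psi_\alpha$. Thus $\Psi=\Psi_\alpha$ on $H$, and hence on the connected set $\widehat\Omega^\Lambda$.

**(e)** Since $0\notin\widehat\Omega^\Lambda$, we have $\Delta(z)\le|z|$. So (a), with $n=1$, gives

$$|e^{\alpha z}\Psi_\alpha-z^{-\tau}|\le C\varepsilon^{-1}|z|^{-\tau-1}\le C\varepsilon^{-1}\Delta^{-\tau-1}.$$

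Conversely, $\Delta(z)\ge\operatorname{Re}(e^{i\theta}z)-\Lambda$ for every $\theta\in\Theta$. Thus $\Delta$ grows linearly along each ray from $0$ that meets $\widehat\Omega^\Lambda$. Any solution satisfying the bound in (e) therefore has $e^{\alpha z}z^\tau\Psi=1+O(1/|z|)$ along these rays. By (d), it equals $\Psi_\alpha$. ∎

**Example.** For the modified Bessel operator $\partial^2-1+z^{-1}\partial-\mu^2z^{-2}$, take $\alpha=1$, so that $\tau=\tfrac12$. With $\eta=\tfrac14-\mu^2$,

$$\mathcal D=\partial^2-2\partial+\eta z^{-2},\qquad K(\zeta,t)=-\frac{\eta(1-t)}{2+\zeta}.$$

The only pole of $K$ comes from the other characteristic root. The terms $w_0$ and $w_1$ give $c_1=-\eta/2$ and $c_2=\eta(\eta+2)/8$, the familiar coefficients in the expansion of the Bessel function $K_\mu$.

## 5. Proof of Theorem B

The function $f-\alpha$ has a double zero at $a$. It therefore has a holomorphic square root $s$ near $a$, and $s$ is a local coordinate. Since $f\ne\alpha$ on the rest of $\mathcal C$, we can continue $s$ along $\mathcal C$. It remains a local coordinate, because $2s\,ds=df\ne0$ on $\mathcal C\setminus\{a\}$.

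The function $s$ maps $\mathcal C$ homeomorphically onto the line $e^{i\theta/2}\mathbb R$. Choose its sign so that it preserves orientation. Then $\nu=h(s)\,ds$, with $h$ analytic along that line. Define $g$ by

$$g(s^2)=\tfrac12\big(h(s)+h(-s)\big).$$

The right side is even and analytic, so $g$ is analytic along $e^{i\theta}[0,\infty)$, including at $0$. Folding the line and putting $\zeta=s^2$ gives

$$I(z)=e^{-\alpha z}\int_0^{e^{i\theta/2}\infty}e^{-zs^2}\,2g(s^2)\,ds=e^{-\alpha z}\,\mathcal L^\theta\big(\zeta^{-1/2}g\big).$$

By the triangle inequality, the last integral converges absolutely whenever the original one does. The Lemma, with $\tau=\tfrac12$, completes the proof. ∎
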